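\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{\textbf{On the Integrability of Non-Diagonalizable\\
Hamiltonian Systems of Hydrodynamic Type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strictly hyperbolic systems of hydrodynamic type that have a
Dubrovin--Novikov Hamiltonian structure and whose characteristic families are
irreducibly coupled. The number of components and the signature of the metric
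are arbitrary. We prove that a single higher symmetry, for instance one
generated by a conservation law quadratic in first derivatives, forces the
characteristics to form the root system of a simple Lie algebra. The system
then has a Lax pair and infinitely many conservation laws, and a reciprocal
transformation takes it to the $n$-wave system of that algebra. This proves the
integrability conjecture of Pavlov and Vitolo for such systems. The second part
of their conjecture, which predicts a local third-order Hamiltonian operator,
is false as stated and becomes true after a reciprocal transformation.
\end{abstract}

\section{Introduction}

A system of hydrodynamic type is Hamiltonian in the sense of Dubrovin and
Novikov \cite{DN} if in suitable coordinates it reads
\begin{equation}
u^i_t=\sum_j g^{ij}\partial_x\frac{\partial h}{\partial u^j}
=\sum_j v^i_j(u)\,u^j_x,\qquad i=1,\dots,n,  \label{sys}
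\end{equation}
where $g$ is a constant non-degenerate symmetric matrix and $h=h(u)$ is smooth.
We always assume \emph{strict hyperbolicity}: the eigenvalues of $v$ are real
and distinct. If \eqref{sys} can be diagonalized, it is integrable by Tsarev's
theorem \cite{Ts}. Some non-diagonalizable systems are integrable as well. The
best known one is
\[
u^1_t=u^2_x,\qquad u^2_t=u^3_x,\qquad u^3_t=\big((u^2)^2-u^1u^3\big)_x ,
\]
which is equivalent to the simplest WDVV associativity equation. It has a
Hamiltonian operator of first order \cite{MF} and a compatible one of third
order \cite{FGMN}.

Ferapontov proved that a non-diagonalizable system \eqref{sys} with $n=3$ is
integrable if and only if it is linearly degenerate, and he formulated
conjectures for larger $n$ \cite{F93,F94}. He also obtained integrable examples
from the matrix Hopf equation $U_t=(U^2)_x$ and from homogeneous isoparametric
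hypersurfaces, and related them to $n$-wave systems \cite{FH,F95}. Ferapontov
and Sharipov \cite{FS} studied conserved densities that are quadratic in the
first derivatives $u_x$, and found them in non-diagonalizable examples.

Pavlov and Vitolo \cite{PV} used such densities to construct the third-order
Hamiltonian operator of the six-component WDVV systems. They asked how many
quadratic densities are needed to guarantee integrability in $n$ components.
Their conjecture consists of two statements about a non-diagonalizable system
\eqref{sys} having at least one of them:
\begin{itemize}
\item[(I)] the system is integrable by the inverse scattering method;
\item[(II)] the system has a third-order Hamiltonian operator of
Dubrovin--Novikov type.
\end{itemize}
Since then, the systems of conservation laws with a third-order operator have
been characterized \cite{FPV}. Such operators have been found for further WDVV
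systems \cite{VV} and then for WDVV systems in all dimensions \cite{OV}, and
their compatibility with first-order operators has been reduced to algebraic
equations \cite{LOV}. These works start either from the WDVV equations or from
the third-order operator. As far as we know, statement (I) and the
classification of integrable non-diagonalizable systems \eqref{sys} have
remained open for $n\geq4$.

The purpose of this paper is to solve these two problems. Some irreducibility
assumption is needed, because the direct sum of the WDVV system with any other
Hamiltonian system still has a quadratic density. We join three characteristic
families when they interact, that is, when the corresponding component of the
Haantjes tensor is non-zero. We call the system \emph{irreducible} if $n\ge3$
and all families become connected in this way. For $n=3$ this just means
non-diagonalizable.

Our main result is Theorem~\ref{th:main}. \emph{An irreducible system
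\eqref{sys} has a higher polynomial symmetry, of any order, if and only if it
has a Lax pair of $n$-wave type in a simple Lie algebra with $n$ positive
roots.} In particular one quadratic density is enough, and the total number of
such densities is then the rank of the algebra. This proves (I) for irreducible
systems. If the density is a non-degenerate quadratic form, a Lax pair exists
without any irreducibility assumption (Corollary~\ref{co:reducible}). Every
simple Lie algebra of rank at least two occurs (Theorem~\ref{th:exist}).
Statement (II) fails for all irreducible systems with definite $g$, but it
holds up to a reciprocal transformation (Theorem~\ref{th:third}).

The argument has the following steps.
\begin{enumerate}
\item We expand a higher symmetry at a constant solution. It gives a function
that is additive on resonant triples of waves, and it forces the four-wave
amplitude to vanish. This is the method of Zakharov and Schulman \cite{ZS},
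which we use in symbolic form, as in \cite{SW}.
\item The residues of the amplitude give a Jacobi-type identity and one
hydrodynamic conservation law for each characteristic family.
\item The flatness of $g$ gives a constant scalar product on these conservation
laws, with a formula similar to Cartan's identity for isoparametric
hypersurfaces.
\item We show that the conservation laws can be scaled so that each interaction
has the form $\alpha+\beta+\gamma=0$. This is the central step.
\item The interaction coefficients are then the structure constants of a simple
Lie algebra, and the Lax pair can be written down.
\end{enumerate}
All statements are local, and no computer calculations are involved.

\section{Non-Diagonalizable Hamiltonian Systems}

\subsection{The Characteristic Frame}

Let $\nabla$ be the flat connection of $g$, so that $v=\Hess h$. Let
$v_1,\dots,v_n$ be the eigenvalues of $v$. We choose eigenvectors with
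$g(e_i,e_j)=\delta_{ij}$, so each $e_i$ is either real or purely imaginary. We
write $\omega^i$ for the dual coframe and $\partial_i$ for the derivative along
$e_i$. Repeated indices are not summed. Put
\[
C_{ijk}=\nabla^3h(e_i,e_j,e_k),\qquad
\Gamma_{ij,k}=g(e_i,\nabla_{e_k}e_j)=-\Gamma_{ji,k},\qquad
\mu_{ij}=\Gamma_{ij,i}.
\]
Differentiating $g(ve_i,e_j)=v_i\delta_{ij}$ gives $C_{iik}=\partial_kv_i$ and,
for $i\neq j$,
\begin{equation}
C_{ijk}=(v_j-v_i)\Gamma_{ij,k},\qquad \partial_jv_i=\mu_{ij}(v_j-v_i).
\label{frame}
\end{equation}
Also $d\omega^k(e_i,e_j)=\Gamma_{ki,j}-\Gamma_{kj,i}$.

We work on a small ball on which each $C_{ijk}$ with distinct indices vanishes
either identically or nowhere. Such balls cover a dense open set. Three
distinct indices with $C_{ijk}\neq0$ form a \emph{triple}. The form $\omega^k$
is integrable exactly when $k$ lies in no triple, so the system is
diagonalizable exactly when there are no triples. Lying in a common triple
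generates an equivalence relation, whose classes we call \emph{blocks}. The
system is \emph{irreducible} if $n\ge3$ and there is only one block.

\begin{remark}\label{re:chow}
If $i$ lies in a triple, then the fields $e_j$, $j\ne i$, and their commutators
span the tangent space. By Chow's theorem, any two points can be joined by a
chain of their trajectories. So for a constant $c$, a solution of
$\partial_jf=c\mu_{ij}f$ $(j\neq i)$ vanishes everywhere or nowhere, and it is
unique up to a constant factor.
\end{remark}

A \emph{wave} of type $i$ at a point $u$ is a covector
$\alpha=\kappa(dx+v_i\,dt)$ with a real \emph{wave number} $\kappa\neq0$. A
\emph{triangle} consists of three waves with $\alpha+\beta+\gamma=0$ whose
types $i,j,k$ form a triple. Any two sides of a triangle are said to
\emph{interact}. The wave numbers $(\kappa_1,\kappa_2,\kappa_3)$ of a triangle
are proportional to $(v_j-v_k,\,v_k-v_i,\,v_i-v_j)$, so a triple determines its
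triangle up to scale. The number
\[
T(\alpha,\beta,\gamma)=\frac{\kappa_3\,C_{ijk}}{v_i-v_j}
\]
is therefore skew-symmetric in $\alpha,\beta,\gamma$ and homogeneous of degree
one. We put $T=0$ on anything that is not a triangle, and we abbreviate
$T_{\alpha\beta}=T(\alpha,\beta,-\alpha-\beta)$. Thus
\begin{equation}
T_{\beta\alpha}=T_{-\alpha,-\beta}=-T_{\alpha\beta},\qquad
T_{-\alpha,\alpha+\beta}=T_{\alpha\beta}. \label{Tsym}
\end{equation}
In this notation the structure of the frame is
\begin{equation}
\Gamma_{ij,k}=-\frac{T(\alpha,\beta,\gamma)}{\kappa_3},\qquad
d\omega^k(e_i,e_j)=\frac{\kappa_3\,T(\alpha,\beta,\gamma)}{\kappa_1\kappa_2},
\qquad d\omega^i(e_i,e_l)=-\mu_{il}. \label{str}
\end{equation}
A function on waves is \emph{additive} if its values on the sides of each
triangle add up to zero.

Let $w$ be an operator field with $we_i=w_ie_i$. We call it \emph{Codazzi} if
$(\nabla_Xw)Y=(\nabla_Yw)X$. By the calculation that gave \eqref{frame}, this
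means that
\begin{equation}
\partial_jw_i=\mu_{ij}(w_j-w_i)\quad(j\ne i),\qquad
\kappa(dx+v_i\,dt)\mapsto\kappa w_i\ \text{ is additive.} \label{cod}
\end{equation}
For such $w$, the form $da\circ w$ is closed if and only if $\Hess a$ commutes
with $w$. A hydrodynamic conservation law is a form $a(u)\,dx+b(u)\,dt$ with
$db=da\circ v$. Hence the Hessian of its density $a$ is diagonal, and it is
Codazzi because $\nabla$ is flat.

\subsection{Conservation Laws Quadratic in First Derivatives}

For real functions $G_i(u)$ and an integer $d$ we shall consider the conditions
\begin{equation}
G_i\,\partial_iv_i=0,\qquad \partial_jG_i=-d\,\mu_{ij}G_i\quad(j\ne i),
\label{G}
\end{equation}
and the function on waves
\[
\xi\big(\kappa(dx+v_i\,dt)\big)=G_i\kappa^d .
\]
The following is the Hamiltonian case of the relations derived in \cite{FS}.
Put $p^i=\omega^i(u_x)$.

\begin{proposition}\label{pr:quad}
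If \eqref{G} holds with $d=3$ and $\xi$ is additive, then $\sum G_i(p^i)^2$ is
a conserved density with flux $\sum G_iv_i(p^i)^2$.
\end{proposition}

\begin{proof}
On a solution $\omega^k=p^k(dx+v_k\,dt)$. Exterior differentiation gives
\[
p^k_t=(v_kp^k)_x+\sum_{j\ne k}(\partial_jv_k)p^jp^k
-\sum_{\substack{i<j\\ i,j\neq k}}
\frac{C_{ijk}(v_i-v_j)^2}{(v_i-v_k)(v_j-v_k)}\,p^ip^j .
\]
So $\big(\sum G_k(p^k)^2\big)_t-\big(\sum G_kv_k(p^k)^2\big)_x$ is a cubic form
in $p$. The coefficient of $(p^k)^3$ is $G_k\partial_kv_k$, and that of
$p^j(p^k)^2$ is $(v_j-v_k)\partial_jG_k+3G_k\partial_jv_k$. For distinct
indices the coefficient of $p^ip^jp^k$ is a multiple of
$C_{ijk}\sum_{\rm cyc}G_k(v_i-v_j)^3$. All of them vanish.
\end{proof}

\section{Higher Symmetries and Resonances}

Differential polynomials are polynomials in $u_x,u_{xx},\dots$ with coefficients
smooth in $u$. They are graded by the number of derivatives. A \emph{higher
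symmetry} is a flow $u_\tau=X$ commuting with \eqref{sys}, whose components are
homogeneous differential polynomials of degree $d\geq2$. Homogeneity is no
restriction, since the homogeneous parts of a symmetry are symmetries.

A non-trivial conserved density of degree $d-1\ge1$ generates a non-zero higher
symmetry of degree $d$ through the operator $g^{ij}\partial_x$. For a quadratic
density $G(u_x,u_x)$ this symmetry begins with $-2g^{-1}G\,u_{xxx}$.

\subsection{Three Waves}

Fix a point $u$ and waves $\alpha_1,\dots,\alpha_s$ of types $i_1,\dots,i_s$,
with wave numbers $\kappa_1,\dots,\kappa_s$. Put $\kappa=\sum\kappa_a$.
Evaluate $X$ on $u+\sum\epsilon_a\exp(\kappa_ax)e_{i_a}$, and let
$X^m(\alpha_1,\dots,\alpha_s)$ be the coefficient of
$\epsilon_1\cdots\epsilon_s\exp(\kappa x)e_m$. This \emph{symbol of order $s$}
is a polynomial in the $\kappa_a$. The symbols of the right-hand side $F$ of
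\eqref{sys} are
\[
F^m(\alpha_1,\dots,\alpha_s)=\kappa\,\nabla^{s+1}h(e_{i_1},\dots,e_{i_s},e_m).
\]
We expand the commutativity condition $X'[F]=F'[X]$ in the same way.

At order one it says that the coefficient of $\partial_x^du$ in $X$ commutes
with $v$. Let $G_i(u)$ be the eigenvalue of this coefficient on $e_i$; it is
real. At order two, for $\alpha,\beta$ of types $i,j$, we get
\begin{equation}
(\kappa_1v_i+\kappa_2v_j-\kappa v_m)\,X^m(\alpha,\beta)
=\kappa\,C_{ijm}\big(G_i\kappa_1^d+G_j\kappa_2^d-G_m\kappa^d\big).
\label{two}
\end{equation}

\begin{proposition}\label{pr:three}
Let $X$ be a higher symmetry of degree $d$.
\begin{enumerate}
\item[\rm(i)] The functions $G_i$ satisfy \eqref{G}. If $d$ is odd, $\xi$ is
additive. If $d$ is even, $G_i=0$ for every $i$ that lies in a triple.
\item[\rm(ii)] If every index lies in a triple and all $G_i$ vanish
identically, then $X=0$.
\end{enumerate}
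\end{proposition}

\begin{proof}
(i) Taking $i=j=m$ in \eqref{two} gives $G_iC_{iii}=0$. Next take $m=i\neq j$,
divide by $\kappa_2$ and let $\kappa_2\to0$. At $\kappa_2=0$ the symbol of
order two is the derivative of the symbol of order one along $e_j$, so
$X^i(\alpha,\beta)$ tends to $\kappa_1^d\,\partial_jG_i$. We obtain
$(v_j-v_i)\partial_jG_i=-d\,G_iC_{iij}$, and \eqref{G} follows.

For a triangle $(\alpha,\beta,\gamma)$ let $m$ be the type of $\gamma$. The
left-hand side of \eqref{two} vanishes, so $\xi(\alpha)+\xi(\beta)=\xi(-\gamma)$.
For odd $d$ this is additivity. For even $d$, this relation and its two cyclic
permutations force $\xi=0$ on all three sides.

(ii) Suppose that $X\ne0$. Let $s\ge2$ be the lowest order of a symbol that is
non-zero at some point. At order $s$ we have
$(\sum\kappa_av_{i_a}-\kappa v_m)X^m(\alpha_1,\dots,\alpha_s)=0$. So this symbol
vanishes unless $i_1=\dots=i_s=m$.

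Let $\{i,j,k\}$ be a triple. Consider the $e_k$-component of the condition at
order $s+1$, with $s$ waves of type $i$ and one of type $j$. Since $s\ge2$, it
reduces to
\[
\big((\kappa_1+\dots+\kappa_s)v_i+\kappa_{s+1}v_j-\kappa v_k\big)
X^k(\alpha_1,\dots,\alpha_{s+1})
=\kappa\,C_{ijk}X^i(\alpha_1,\dots,\alpha_s).
\]
For generic $\kappa_1,\dots,\kappa_s$ we can choose $\kappa_{s+1}$ so that the
first factor vanishes while $\kappa\ne0$. So all symbols of order $s$ vanish,
which is a contradiction.
\end{proof}

\subsection{Four Waves}

Let $X$ now have odd degree $d\geq3$. We call an index $i$, and the waves of
type $i$, \emph{active} if $G_i\ne0$. By additivity, a triangle with one active
side has at least two. For four waves with $\alpha+\beta+\gamma+\delta=0$ put
\[
J(\alpha,\beta,\gamma,\delta)=T_{\alpha\beta}T_{\gamma\delta}
+T_{\alpha\gamma}T_{\delta\beta}+T_{\alpha\delta}T_{\beta\gamma}.
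\]
This expression is skew-symmetric in its four arguments.

\begin{proposition}\label{pr:four}
\begin{enumerate}
\item[\rm(i)] Let $\alpha+\beta+\gamma+\delta=0$, with $\alpha$ active. Suppose
that the four types are distinct, or that they are $i,j,i,l$ with $i,j,l$
distinct. Then $J(\alpha,\beta,\gamma,\delta)=0$.
\item[\rm(ii)] Let a triangle with an active side have types $i,j,k$ and wave
numbers $\kappa_1,\kappa_2,\kappa_3$. Then
$\kappa_1\mu_{il}+\kappa_2\mu_{jl}+\kappa_3\mu_{kl}=0$ for every
$l\neq i,j,k$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let the types $i,j,k,l$ be distinct. The wave numbers
$(\kappa_1,\dots,\kappa_4)$ for which $\alpha+\beta+\gamma+\delta=0$ fill a
plane $Q$. The $\kappa_a$ are pairwise non-proportional linear forms on $Q$.
Since $d\ge3$, their $d$-th powers are linearly independent. Hence the
polynomial $\Xi=\xi(\alpha)+\xi(\beta)+\xi(\gamma)+\xi(\delta)$ is not zero on
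$Q$.

Consider the $e_l$-component of the commutativity condition at order three,
with arguments $\alpha,\beta,\gamma$. On $Q$ the symbol of $X$ of order three
drops out. With $\varepsilon_m=(\kappa_1+\kappa_2)(dx+v_m\,dt)$ and
$h_{ijkl}=\nabla^4h(e_i,e_j,e_k,e_l)$, what remains is
\begin{equation}
\sum_{\rm cyc}\sum_m\Big[(\kappa_1+\kappa_2)C_{ijm}X^l(\varepsilon_m,\gamma)
+\kappa_4C_{klm}X^m(\alpha,\beta)\Big]+\kappa_4h_{ijkl}\,\Xi=0, \label{three}
\end{equation}
where the cyclic sum is over $\alpha,\beta,\gamma$. Let
$V_{\alpha\beta}=(\kappa_1v_i+\kappa_2v_j)/(\kappa_1+\kappa_2)$, and note that
$V_{\alpha\beta}=V_{\gamma\delta}$. At a generic point of $Q$ we substitute
\eqref{two}. The terms with $G_m$ cancel, and the square bracket becomes
$\kappa_4\,\Xi\,C_{ijm}C_{klm}/(V_{\alpha\beta}-v_m)$. Dividing by
$\kappa_4\Xi$, we obtain an identity of rational functions on $Q$:
\begin{equation}
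h_{ijkl}+\sum_m\left(\frac{C_{ijm}C_{klm}}{V_{\alpha\beta}-v_m}
+\frac{C_{ikm}C_{ljm}}{V_{\alpha\gamma}-v_m}
+\frac{C_{ilm}C_{jkm}}{V_{\alpha\delta}-v_m}\right)=0. \label{amp}
\end{equation}

Take a point of $Q$ with all $\kappa_a\neq0$, and restrict \eqref{amp} to a
line $\kappa_a+\epsilon\kappa'_a$ in $Q$. The plane $Q$ is the annihilator of
$(1,1,1,1)$ and $(v_i,v_j,v_k,v_l)$. We may therefore choose $\kappa'$ so that
$\kappa_1\kappa_2'-\kappa_2\kappa_1'=v_k-v_l$, and the same relation then holds
after any even permutation of the four waves. At $\epsilon=0$ we get
\[
\frac{dV_{\alpha\beta}}{d\epsilon}
=-\frac{(v_i-v_j)(v_k-v_l)}{(\kappa_1+\kappa_2)^2}
\]
whenever $\kappa_1+\kappa_2\neq0$. The first fraction in \eqref{amp} can have a
pole at $\epsilon=0$ only if $\alpha+\beta$ is a wave of type $m$. In that case
$m\neq i,j,k,l$, and the residue is
\[
-\frac{(\kappa_1+\kappa_2)^2C_{ijm}C_{klm}}{(v_i-v_j)(v_k-v_l)}
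=T_{\alpha\beta}T_{\gamma\delta}.
\]
The other two fractions are treated in the same way, and the total residue is
$J$. This proves (i) for distinct types.

For (ii), look at \eqref{amp} near $\kappa_4=0$. Among the first fractions only
the one with $m=k$ is singular there. Since
$V_{\gamma\delta}-v_k=\kappa_4(v_l-v_k)/(\kappa_3+\kappa_4)$, it equals
$C_{ijk}\mu_{kl}(\kappa_3+\kappa_4)/\kappa_4$. Adding the two similar terms, we
see that the pole cancels only if
$C_{ijk}(\kappa_1\mu_{il}+\kappa_2\mu_{jl}+\kappa_3\mu_{kl})=0$.

It remains to prove (i) when $k=i$. Here $T_{\alpha\gamma}=0$ and
$\alpha+\gamma\neq0$. We may assume that one of the other two terms of $J$ is
non-zero, so that $\Xi=0$ at the given point by additivity. If $\{i,j,l\}$ were
a triple, it would follow that $\xi(\alpha+\gamma)=\xi(\alpha)+\xi(\gamma)$. But
$(\kappa_1+\kappa_3)^d=\kappa_1^d+\kappa_3^d$ has no real solution with
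$\kappa_1\kappa_3(\kappa_1+\kappa_3)\ne0$. Hence $C_{ijl}=0$. Also $C_{iii}=0$
by \eqref{G}. So the term of \eqref{three} that belongs to the pair
$\alpha,\gamma$ and to $m=i$ vanishes, and in all other terms we can substitute
\eqref{two} as before.

On $Q$ we now have $\Xi=G_i(\kappa_1^d+\kappa_3^d)+c(\kappa_1+\kappa_3)^d$ for
some constant $c$, and this is not the zero polynomial. So \eqref{amp} holds
with the middle fraction for $m=i$ omitted. The other middle fractions are
constant, and the same residue calculation gives $J=0$.
\end{proof}

\subsection{Characteristic Conservation Laws}

Until the end of Section~\ref{sec:roots}, $S$ denotes a block that has at least
three elements and contains an active index.

\begin{proposition}\label{pr:char}
For each $i\in S$ there is a nowhere vanishing conservation law
$\varphi^i=a_i(u)(dx+v_i\,dt)$, unique up to a constant factor. For each triple
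$\{i,j,k\}\subset S$ there is a linear relation among
$\varphi^i,\varphi^j,\varphi^k$ with constant non-zero coefficients.
\end{proposition}

\begin{proof}
A non-zero form $a_i(dx+v_i\,dt)$ is a conservation law if and only if
\begin{equation}
\partial_iv_i=0,\qquad\partial_ja_i=\mu_{ij}a_i\quad(j\neq i). \label{lame}
\end{equation}
Uniqueness follows from Remark~\ref{re:chow}. For active $i$ we take
$a_i=G_i^{-1/d}$, so that $\xi(\varphi^i)=1$. There are three kinds of triples.

\emph{All of $i,j,k$ are active.} Let $(m_1\varphi^i,m_2\varphi^j,m_3\varphi^k)$
be a triangle depending smoothly on $u$, with wave numbers $\kappa_a$. For
$l\ne i,j,k$ put $\dot\kappa_1=\partial_l\kappa_1-\mu_{il}\kappa_1
=a_i\partial_lm_1$, and define $\dot\kappa_2,\dot\kappa_3$ in the same way.
Differentiate $\kappa_1+\kappa_2+\kappa_3=0$ and
$\kappa_1v_i+\kappa_2v_j+\kappa_3v_k=0$ along $e_l$. By \eqref{frame} and
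Proposition~\ref{pr:four}(ii), the $\dot\kappa_a$ satisfy the same two
equations. So they are proportional to the $\kappa_a$, and the ratios of the
$m_a$ are constant along $e_l$.

Along $e_k$, the functions $a_i(v_i-v_k)$ and $a_j(v_j-v_k)$ are constant by
\eqref{lame}. Hence $m_1/m_2$ is constant along $e_k$, and so is $m_3/m_2$,
because $m_1^d+m_2^d+m_3^d=0$. The same applies to $e_i$ and $e_j$.

\emph{The indices $i,j$ are active and $k$ is not.} By additivity the triangle
is proportional to $(\varphi^i,-\varphi^j,\varphi^j-\varphi^i)$. So
$\varphi^j-\varphi^i$ is a conservation law of type $k$, and the relation has
constant coefficients.

\emph{No index is active.} Let the triple be $\{k,l,m\}$, and suppose that $k$
also lies in a triple $\{i,j,k\}$ of the second kind. At a fixed point put
$\alpha=\varphi^i$ and $\beta=-\varphi^j$, and complete $\alpha+\beta$ to a
triangle $(\alpha+\beta,\gamma,\delta)$ of types $k,l,m$. Then
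$T_{\alpha\beta}T_{\gamma\delta}\neq0$, while $J=0$. After exchanging $l$ and
$m$ if necessary, we get $T_{\alpha\gamma}T_{\delta\beta}\neq0$. Let $s$ be the
type of $\alpha+\gamma$. Then $\{i,s,l\}$ and $\{j,s,m\}$ are triples of the
second kind. So $\varphi^i-\varphi^j$, $\varphi^s-\varphi^i$ and
$\varphi^j-\varphi^s$ are conservation laws of types $k,l,m$, and their sum is
zero.

In particular $l$ and $m$ also lie in triples of the second kind. Since $S$ is
connected, this argument reaches every inactive index and every triple of the
third kind.
\end{proof}

Fix a point $u_0$. From now on we consider only waves whose type lies in $S$.
We identify such a wave at $u_0$ with the constant multiple of $\varphi^i$ that
takes this value at $u_0$, and we write $a_\alpha(u)$ for the density of the
conservation law $\alpha$. By Proposition~\ref{pr:char}, a triangle at $u_0$ is
a triangle at every point.

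\begin{corollary}\label{co:cubic}
Let $\xi'$ be a real additive function on waves that is homogeneous of degree
three. Then $\xi'$ is the function attached to some higher symmetry of degree
three.
\end{corollary}

\begin{proof}
Put $G_i=\xi'(\varphi^i)/a_i^3$ for $i\in S$, and $G_i=0$ otherwise. By
\eqref{lame}, Proposition~\ref{pr:quad} applies. Take the symmetry generated by
$-\frac12\sum G_i(p^i)^2$.
\end{proof}

So any statement about active waves may be applied with such a function $\xi'$
in place of $\xi$.

\section{Reconstructing the Lie Algebra}\label{sec:roots}

\subsection{The Scalar Product}

For a diagonal Codazzi tensor $w$ we have
\begin{equation}
\partial_l(a_iw_i)=w_l\,\partial_la_i\qquad\text{for all }l\text{ and all }
i\in S. \label{flux}
\end{equation}
For $l\ne i$ this follows from \eqref{cod} and \eqref{lame}. For $l=i$, choose a
triple $\{i,j,k\}$. The functions $a_i,a_j,a_k$ and the functions
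$a_iw_i,a_jw_j,a_kw_k$ satisfy the same linear relation with constant
coefficients. So the formula for $i$ follows from those for $j$ and $k$.

For waves $\alpha,\beta$ of types $i,j$, possibly equal, define
\begin{equation}
K(\alpha,\beta)=a_\beta\Hess a_\alpha(e_j,e_j)+a_\alpha\Hess a_\beta(e_i,e_i)
-g(\nabla a_\alpha,\nabla a_\beta). \label{Kdef}
\end{equation}

\begin{proposition}\label{pr:K}
The function $K$ is real, symmetric and independent of $u$. In each argument it
is additive and homogeneous of degree one. If $\alpha$ and $\beta$ have
different types, then
\begin{equation}
K(\alpha,\beta)=-2\sum_{c\neq0}\frac{1}{c}\,T_{c\alpha,\beta}^2 ,
\label{cartan}
\end{equation}
where only finitely many real numbers $c$ contribute.
\end{proposition}

\begin{proof}
Both Hessians in \eqref{Kdef} are diagonal Codazzi tensors. Additivity follows
from \eqref{cod} and from the fact that the densities of the sides of a
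triangle add up to zero. By \eqref{flux}, the derivative of the first two terms
along any $e_l$ equals that of $g(\nabla a_\alpha,\nabla a_\beta)$. So $K$ is
constant.

Let $i\neq j$. From \eqref{lame} and $\nabla_{e_j}e_j=-\sum_m\mu_{jm}e_m$ we
find
\[
\frac{K(\alpha,\beta)}{a_\alpha a_\beta}
=\partial_j\mu_{ij}+\partial_i\mu_{ji}+\mu_{ij}^2+\mu_{ji}^2
+\sum_{m\neq i,j}\mu_{im}\mu_{jm}.
\]
The curvature of $g$ in the plane of $e_i,e_j$ is zero, which reads
\[
\partial_i\Gamma_{ij,j}-\partial_j\Gamma_{ij,i}
+\sum_m\big(\Gamma_{ij,m}\,d\omega^m(e_i,e_j)
+\Gamma_{im,i}\Gamma_{mj,j}-\Gamma_{im,j}\Gamma_{mj,i}\big)=0 .
\]
Adding the two equations gives
\[
\frac{K(\alpha,\beta)}{a_\alpha a_\beta}
=\sum_{m\ne i,j}\big(\Gamma_{ij,m}\,d\omega^m(e_i,e_j)
-\Gamma_{im,j}\Gamma_{mj,i}\big).
\]
By \eqref{str}, each triple $\{i,j,m\}$ contributes $-2T^2/(\kappa_1\kappa_2)$.
Scaling its triangle so that two sides are $c\alpha$ and $\beta$, we obtain
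\eqref{cartan}.
\end{proof}

\subsection{Strings of Waves}

\begin{proposition}\label{pr:harm}
Suppose that $\beta$ interacts with both $\alpha$ and $c\alpha$, and that
$\alpha$ or $\beta$ is active. Then $c=\pm1$.
\end{proposition}

\begin{proof}
We first prove a parallelogram rule. \emph{If $\rho\neq\rho'$ are active waves
of the same type and $\eta$ interacts with both, then $\eta+\rho+\rho'$ is a
wave that interacts with $-\rho$ and $-\rho'$.} Indeed,
Proposition~\ref{pr:four}(i) gives
$J(-\rho,\,\eta+\rho,\,\rho',\,-\eta-\rho')=0$. The first term of this sum is
non-zero and the second is zero. So the third term is non-zero, which is the
assertion.

Suppose that $c\ne\pm1$. Define covectors $\gamma_s$ at $u_0$, for
$s\in\mathbb Z$, by
\[
\gamma_0=-\alpha,\qquad\gamma_1=\beta,\qquad
\gamma_{s+1}=(1+c)\gamma_s-c\gamma_{s-1}.
\]
Let $(*_s)$ be the statement that $\gamma_s,\gamma_{s+1}$ are waves and that
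$\gamma_{s+1}$ interacts with $-\gamma_s$ and $-c\gamma_s$. Our hypothesis is
$(*_0)$. After rescaling one triangle, $(*_{s-1})$ says that $-c\gamma_{s-1}$
interacts with $\gamma_s$ and $c\gamma_s$. So if $\gamma_s$ is an active wave,
the parallelogram rule shows that $(*_{s-1})$ and $(*_s)$ are equivalent. When
they hold, additivity gives
\[
\xi(\gamma_{s+1})=(1+c^d)\,\xi(\gamma_s)-c^d\,\xi(\gamma_{s-1}).
\]
The solution of this recurrence with initial values
$\xi(\gamma_0),\xi(\gamma_1)$ has the form $A+Bc^{ds}$ with $(A,B)\neq(0,0)$.
It vanishes for at most one $s$. By induction, $(*_s)$ holds either for all
$s\geq0$ or for all $s\leq0$.

But $\gamma_s=\gamma'+c^s\gamma''$ with linearly independent $\gamma',\gamma''$,
so no two of the $\gamma_s$ are proportional. This is impossible, because there
are only $n$ types.
\end{proof}

Fix an active wave $\alpha$. For $\beta$ not proportional to $\alpha$ put
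\[
\chi(\beta)=2\big(T_{-\alpha,\beta}^2-T_{\alpha\beta}^2\big),
\]
evaluated at $u_0$. Put $\chi(\pm\alpha)=\pm K(\alpha,\alpha)$, and let
$\chi=0$ on the other multiples of $\alpha$. By \eqref{cartan} and
Proposition~\ref{pr:harm}, $\chi(\beta)=K(\alpha,\beta)$ if $\beta=\pm\alpha$ or
if $\beta$ interacts with $\alpha$ or $-\alpha$. For all other waves
$\chi(\beta)=0$. So $\chi$ is real and odd, and its support contains at most
one pair $\pm\beta$ of each type.

\begin{proposition}\label{pr:string}
\begin{enumerate}
\item[\rm(i)] If $\beta$ interacts with $\alpha$, then $4T_{\alpha\beta}^2$ is a
positive integer multiple of $K(\alpha,\alpha)$. In particular
$K(\alpha,\alpha)\ne0$, and $T_{\alpha\beta}$ is independent of $u$.
\item[\rm(ii)] The function $\chi$ is additive.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Include $\beta$ in a maximal string $\beta_p=\beta_0+p\alpha$,
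$0\le p\le q$, in which $\beta_0,\dots,\beta_{q-1}$ interact with $\alpha$. The
string is finite because its members have different types. Put
$s_p=T_{\alpha,\beta_{p-1}}^2$, so that $s_0=s_{q+1}=0$. By \eqref{Tsym},
\eqref{cartan} and Proposition~\ref{pr:harm}, at every point $u$ we have
\[
2(s_p-s_{p+1})=K(\alpha,\beta_p)=K(\alpha,\beta_0)+pK(\alpha,\alpha),
\qquad 0\le p\le q.
\]
It follows that $4s_p=p(q+1-p)K(\alpha,\alpha)$.

(ii) If a triangle has a side $\pm\alpha$, then $\chi=K(\alpha,\cdot)$ on all
three sides. If it has a side $c\alpha$ with $c\ne\pm1$, then $\chi=0$ on all
three sides by Proposition~\ref{pr:harm}.

For the other triangles, take the vector space with a basis $y_\beta$ indexed
by the waves not proportional to $\alpha$, and regard $T$ as a trilinear form
on it. Define operators $Y_\pm y_\beta=T_{\pm\alpha,\beta}\,y_{\beta\pm\alpha}$.
By \eqref{Tsym}, $[Y_+,Y_-]y_\beta=\frac12\chi(\beta)y_\beta$. So it is enough
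to show that $Y_+$ and $Y_-$ annihilate the form $T$. For $Y_+$ this means that
$J(\alpha,\beta,\gamma,\delta)=0$ whenever $\beta,\gamma,\delta$ are not
proportional to $\alpha$. The case of $Y_-$ is the same.

If the four types are distinct, this is Proposition~\ref{pr:four}(i). Otherwise
we may assume that $\beta$ and $\gamma$ have the same type and that
$T_{\alpha\beta}T_{\gamma\delta}\ne0$. Then $\alpha+\beta$ interacts with
$-\beta$ and with $\gamma$. Since $\alpha$ is active, one of $\beta$ and
$\alpha+\beta$ is active. Proposition~\ref{pr:harm} gives $\gamma=\pm\beta$.
The case $\gamma=-\beta$ would imply $\delta=-\alpha$, which is excluded. So
$\gamma=\beta$, and $J=0$ by skew-symmetry.
\end{proof}

\subsection{The Roots}

Call a set of waves \emph{closed} if it is invariant under
$\beta\mapsto-\beta$ and contains all sides of a triangle as soon as it
contains one.

\begin{proposition}\label{pr:delta}
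There is a closed set $\Delta$ containing exactly one pair $\pm\beta$ of each
type in $S$. It is unique up to scale.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the support of $\chi$. It is finite and contains $\alpha$.
By additivity, a triangle with one side in $\mathcal P$ has a second side in
$\mathcal P$.

Define $\xi'(c\beta)=c^3\chi(\beta)$ for $\beta\in\mathcal P$, and put $\xi'=0$
on the types not represented in $\mathcal P$. We claim that $\xi'$ is additive.
It is enough to consider a triangle $(\beta,\gamma,\delta)$ with
$\beta,\gamma\in\mathcal P$. If $c\delta\in\mathcal P$ for some $c$, then
$c\beta$ or $c\gamma$ also lies in $\mathcal P$, so $c=\pm1$. Hence $\xi'=\chi$
on all three sides, and the claim follows. By Corollary~\ref{co:cubic}, we may
treat the elements of $\mathcal P$ as active waves.

Let $\mathcal P'$ be the set of sides of all triangles that meet $\mathcal P$.
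It is finite and invariant under change of sign. We show that it is closed. Let
$(\varepsilon,\gamma,\delta)$ be a triangle with $\varepsilon\in\mathcal P'$ and
with no side in $\mathcal P$. Then $\varepsilon=\beta+\beta'$ for two
interacting waves $\beta,\beta'\in\mathcal P$. The wave $\varepsilon$ interacts
with $-\beta,-\beta',\gamma,\delta$. If $\gamma$ or $\delta$ had the type of
$\beta$ or $\beta'$, it would lie in $\mathcal P$ by Proposition~\ref{pr:harm}.
So the four types are distinct and $J(\beta,\beta',\gamma,\delta)=0$. The first
term of $J$ is non-zero, hence so is another one. Thus each of $\gamma,\delta$
interacts with $\beta$ or $\beta'$, and both lie in $\mathcal P'$.

The minimal non-empty closed sets partition the set of waves, and scaling
permutes them. Each of them contains waves of every type in $S$, because $S$ is
connected. So they are all multiples of one of them, say $\Delta$, which we can
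choose inside $\mathcal P'$. If $\beta$ and $c\beta$ both lie in $\Delta$, then
$c\Delta=\Delta$. Since $\Delta$ is finite, $c=\pm1$.
\end{proof}

\subsection{The Bracket}

Let $\fa$ be the vector space of real odd additive functions on $\Delta$. Each
$\alpha\in\Delta$ is a linear form on $\fa$, by evaluation. The densities and
fluxes of the conservation laws in $\Delta$ are functions $a(u),b(u)$ with
values in $\fa$. Thus
\[
\varphi=a\,dx+b\,dt
\]
is an $\fa$-valued conservation law, whose component $\alpha(\varphi)$ is the
conservation law $\alpha$. In particular the elements of $\Delta$ are distinct
non-zero forms on $\fa$. Put $H_\alpha=K(\alpha,\cdot)\in\fa$.

The function $a(u_0)$ vanishes nowhere on $\Delta$. Extend it to all waves so
that it is homogeneous of degree three. Every triangle is a multiple of a
triangle in $\Delta$, so the extension is additive. By
Corollary~\ref{co:cubic}, we may now treat \emph{every} wave as active. In
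particular all $T_{\alpha\beta}$ are constant and all $K(\alpha,\alpha)$ are
non-zero.

\begin{proposition}\label{pr:lie}
Let $\fg_{\mathbb C}=\fa_{\mathbb C}\oplus\bigoplus_{\alpha\in\Delta}\mathbb
Cy_\alpha$, with $\fa_{\mathbb C}$ abelian and
\[
[H,y_\alpha]=\alpha(H)y_\alpha,\qquad
[y_\alpha,y_{-\alpha}]=\tfrac12H_\alpha,\qquad
[y_\alpha,y_\beta]=T_{\alpha\beta}\,y_{\alpha+\beta}\quad(\beta\neq-\alpha).
\]
This is a simple Lie algebra with root system $\Delta$. The formulae
$\sigma H=-H$, $\sigma y_\alpha=-y_{-\alpha}$ define an involution of it. For
$\alpha\in\Delta$ of type $i$ put $\theta^\alpha=\omega^i/a_\alpha$. Then
\[
\Theta=\sum_{\alpha\in\Delta}\theta^\alpha y_\alpha\qquad\text{satisfies}\qquad
\sigma\Theta=\Theta,\qquad d\Theta+\tfrac12[\Theta\wedge\Theta]=0,
\]
and it takes values in a $\sigma$-invariant split real form $\fg\supset\fa$.
\end{proposition}

\begin{proof}
The Jacobi identity holds when one argument lies in $\fa$, because the bracket
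respects weights. For $y_\alpha,y_\beta,y_\gamma$ with distinct
$\alpha,\beta,\gamma$ there are three cases.
\begin{itemize}
\item If $\gamma=-\alpha$, the identity reads
$K(\alpha,\beta)=2(T_{-\alpha,\beta}^2-T_{\alpha\beta}^2)$. This is
\eqref{cartan}, since $\Delta$ is closed.
\item If $\alpha+\beta+\gamma=0$, it reads
$T_{\alpha\beta}(H_\alpha+H_\beta+H_\gamma)=0$. This is the additivity of $K$.
\item Otherwise put $\delta=-\alpha-\beta-\gamma$. If $\delta\notin\Delta$, all
terms vanish. If $\delta\in\Delta$, the identity reads
$J(\alpha,\beta,\gamma,\delta)=0$. No two of the four waves are opposite, so
either two of them are equal or their types are distinct. In both cases $J=0$.
\end{itemize}

The radical is a sum of weight spaces of $\fa$. It contains no $y_\alpha$,
because $y_\alpha,y_{-\alpha},H_\alpha$ span a copy of $\mathfrak{sl}_2$. So it
lies in $\fa_{\mathbb C}$. Being an ideal, it is annihilated by every
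$\alpha\in\Delta$, and hence it is zero. Thus $\fg_{\mathbb C}$ is semisimple,
with Cartan subalgebra $\fa_{\mathbb C}$ and roots $\Delta$. It is simple
because $S$ is connected. The map $\sigma$ is an automorphism by \eqref{Tsym},
and $\sigma\Theta=\Theta$ because $\theta^{-\alpha}=-\theta^\alpha$.

Let $\gamma\in\Delta$ have type $k$. By \eqref{str} and \eqref{lame},
$d\theta^\gamma(e_i,e_j)=0$ unless $\{i,j,k\}$ is a triple. For a triangle
$(\alpha,\beta,\gamma)$ of types $i,j,k$ we have
$d\theta^\gamma(a_\alpha e_i,a_\beta e_j)=T_{\alpha\beta}$. Put
$k_\alpha=y_\alpha-y_{-\alpha}=\Theta(a_\alpha e_i)$. Then
\[
d\Theta(a_\alpha e_i,a_\beta e_j)
=-T_{\alpha\beta}k_{\alpha+\beta}+T_{\alpha,-\beta}k_{\alpha-\beta}
=-[k_\alpha,k_\beta],
\]
which is the Maurer--Cartan equation.

Finally, multiply $y_\alpha$ by $\sqrt{-1}$ whenever the corresponding $e_i$ is
imaginary. In the new basis the structure constants, the matrix of $\sigma$
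and the components of $\Theta$ are real.
\end{proof}

\section{The Integrability Theorem}

Let $\fg$ be a split real semisimple Lie algebra with split Cartan subalgebra
$\fa$. Let $\sigma$ be an involution equal to $-1$ on $\fa$, with eigenspaces
$\fg=\fk\oplus\fp$. For root vectors $y_\alpha$, $\alpha>0$, the elements
$y_\alpha+\sigma y_\alpha$ form a basis of the fixed subalgebra $\fk$.

A \emph{Lax pair of type $\fg$} for the system \eqref{sys} consists of two
objects. The first is a $\fk$-valued Maurer--Cartan form
$\Theta=\sum_{\alpha>0}\theta^\alpha(y_\alpha+\sigma y_\alpha)$ whose components
$\theta^\alpha$ form a coframe. The second is an $\fa$-valued conservation law
$\varphi=a\,dx+b\,dt$ with $a$ regular. We require that the system be
equivalent to
\begin{equation}
\theta^\alpha\wedge\alpha(\varphi)=0,\qquad\alpha>0. \label{ext}
\end{equation}
The system then holds if and only if the operators
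\[
\partial_x+\Theta(u_x)+\lambda a,\qquad \partial_t+\Theta(u_t)+\lambda b
\]
commute for all $\lambda$.

\begin{theorem}\label{th:main}
For a strictly hyperbolic irreducible system \eqref{sys} the following are
equivalent:
\begin{enumerate}
\item[\rm(a)] it has a non-zero higher symmetry;
\item[\rm(b)] it has a non-zero conserved density quadratic in first
derivatives;
\item[\rm(c)] it has a Lax pair of type $\fg$, for a simple Lie algebra $\fg$
of rank $r\geq2$.
\end{enumerate}
If they hold, then $\fg$ is unique and the system has the following properties.
\begin{enumerate}
\item It is linearly degenerate, and $n$ is the number of positive roots of
$\fg$.
\item Modulo total derivatives, it has exactly $r$ independent conserved
densities of each positive even degree, and none of odd degree. These densities
generate all higher symmetries.
\item It belongs to a family of $r$ commuting flows of hydrodynamic type, with
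times $t^1=x$, $t^2=t$, $t^3,\dots,t^r$. A reciprocal transformation
$(t^1,\dots,t^r)\mapsto\tau\in\fa$ takes this family to the system
\begin{equation}
\partial_{H'}(\Ad_\Phi H)=\partial_H(\Ad_\Phi H'),\qquad H,H'\in\fa,
\label{hopf}
\end{equation}
for a function $\Phi(\tau)$ with values in the group of $\fk$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen that (b) implies (a).

Assume (a). By Proposition~\ref{pr:three}, the degree is odd and some index is
active. So Proposition~\ref{pr:lie} applies with $S=\{1,\dots,n\}$. Since
$\theta^\alpha\wedge\alpha(\varphi)=\omega^i\wedge(dx+v_i\,dt)$, the equations
\eqref{ext} are the characteristic form of \eqref{sys}. This proves (c).
Property 1 follows, linear degeneracy being the first equation in \eqref{lame}.

For any Lax pair, the forms $\alpha(\varphi)$ are characteristic conservation
laws. By the Maurer--Cartan equation, the triples correspond to the relations
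$\pm\alpha\pm\beta\pm\gamma=0$ among roots. So these forms make up a closed
set, and $\fg$ is unique by Proposition~\ref{pr:delta}.

Assume (c). We use the standard formal diagonalization \cite{DS}. Put
$q=\Theta(u_x)$ and $q^\alpha=\theta^\alpha(u_x)$. The operator $\ad a$ is
invertible on the sum of the root spaces. So we can solve recursively for a
series $Z=\sum_{m\ge1}\lambda^{-m}Z_m$ with values in that sum, such that
\[
e^{\ad Z}(\partial_x+q+\lambda a)=\partial_x+\lambda a
+\sum_{m\geq1}\lambda^{-m}I_m,\qquad I_m\in\fa .
\]
Here $I_m$ is a differential polynomial of degree $m+1$. On solutions the
transformed $t$-operator commutes with this one. It is therefore also
$\fa$-valued, since its leading root component would commute with $a$. So each
$I_m$ is a conserved density.

To first order in the derivatives of $u$ we have
$Z=(\lambda\ad a+\partial_x)^{-1}q$. To second order, $\sum\lambda^{-m}I_m$ is
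the $\fa$-component of $\frac12[Z,q]$. Hence, modulo terms at least cubic in
the derivatives,
\[
I_{2m+1}=\sum_{\alpha>0}\frac{q^\alpha\,\partial_x^{2m}q^\alpha}
{\alpha(a)^{2m+1}}\,[y_\alpha,\sigma y_\alpha].
\]
The elements $[y_\alpha,\sigma y_\alpha]$ span $\fa$. So every non-zero linear
combination of the $r$ components of $I_{2m+1}$ has a non-zero second variation
at a constant solution, and it is not a total derivative. For $m=0$ this
gives (b).

To finish the proof of property 2, let $X$ be a higher symmetry of degree $d$.
By Proposition~\ref{pr:three}, it is determined by its function $\xi$, and it
vanishes if $d$ is even. For odd $d$, the numbers $\xi(\alpha)=G_ia_\alpha^d$,
$\alpha\in\Delta$, are constant by Remark~\ref{re:chow}, and they define an
element of $\fa$. So there are at most $r$ independent symmetries of degree
$d$. The components of $I_{d-2}$ already generate $r$ of them.

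For property 3, given $c\in\fa$, let $w(c)$ be the diagonal operator with
eigenvalues $\alpha(c)/\alpha(a)$. Consider the linear system
\begin{equation}
dc=da\circ w(c) \label{pfaff}
\end{equation}
for an $\fa$-valued function $c(u)$. If \eqref{pfaff} holds at a point, then
$w(c)$ satisfies \eqref{cod} at that point. Since $\Hess a$ is diagonal, the
exterior derivative of the right-hand side vanishes there. By the Frobenius
theorem, there are solutions $c_1=a$, $c_2=b$, $c_3,\dots,c_r$ that form a
basis of $\fa$ at each point.

The operators $w_\mu=w(c_\mu)$ are commuting Codazzi tensors. The commutator of
the flows $u_{t^\mu}=w_\mu u_x$ and $u_{t^\nu}=w_\nu u_x$ equals
$\pm([w_\mu,w_\nu]u_x)_x=0$. On a common solution the form
$\sum c_\mu\,dt^\mu$ is closed by \eqref{pfaff}, and we define $\tau$ by
$d\tau=\sum c_\mu\,dt^\mu$. In the new variables the flows read
$\theta^\alpha\wedge\alpha(d\tau)=0$. Write $\Theta=\Phi^{-1}d\Phi$, so that
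$u\mapsto\Phi$ is a local diffeomorphism. The last equations say that
$\Ad_\Phi d\tau$ is closed, which is \eqref{hopf}.
\end{proof}

\begin{remark}
The equations $\theta^\alpha\wedge\alpha(d\tau)=0$ give
$\theta^\alpha=Q^\alpha\,\alpha(d\tau)$ for some functions $Q^\alpha(\tau)$. The
Maurer--Cartan equation then becomes the $n$-wave system of the pair
$(\fg,\fk)$, which is solved by the inverse scattering method \cite{ZM,Te}.
This is the sense in which Theorem~\ref{th:main} proves statement (I).

For $\fg=\mathfrak{sl}_N$, put $U=\Phi H\Phi^{-1}$ and take for $H'$ the
traceless parts of the powers of $H$. Then \eqref{hopf} consists of the matrix
Hopf equations $U_{\tau_m}=(U^m)_{\tau_1}$ with fixed spectrum. The two
quadratic densities of the three-component WDVV system \cite{FGMN} and the three
of the six-component systems \cite{PV} match the ranks of $\mathfrak{sl}_3$ and
$\mathfrak{sl}_4$.
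\end{remark}

\begin{corollary}\label{co:reducible}
Let a strictly hyperbolic system \eqref{sys}, irreducible or not, have a
conserved density $G(u_x,u_x)$ with $\det G\ne0$. Then it has a Lax pair of
semisimple type, with one simple summand for each block.
\end{corollary}

\begin{proof}
All indices are active. Proposition~\ref{pr:lie} applies to each block with at
least three elements. For a block $\{i\}$ put $a_i=G_i^{-1/3}$. Then
$a_i(dx+v_i\,dt)$ is a conservation law and $\omega^i/a_i$ is closed by
\eqref{str}. These two forms give a summand $\mathfrak{sl}_2$.
\end{proof}

The next construction shows that every simple Lie algebra of rank at least two
occurs. It is a variant of Ferapontov's passage from isoparametric geometry to
Hamiltonian systems \cite{FH,F95}.

\begin{theorem}\label{th:exist}
For every split simple Lie algebra $\fg$ of rank at least two, there is a
strictly hyperbolic irreducible system \eqref{sys} with positive definite $g$
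and with a Lax pair of type $\fg$.
\end{theorem}

\begin{proof}
Let $\fg=\fk\oplus\fp$ be a Cartan decomposition with $\fa\subset\fp$. The
Killing form is positive on $\fp=\fa\oplus\fa^\perp$. Let $\pi,\pi^\perp$ be
the two projections. Choose a basis $k_\alpha$ of $\fk$ and an orthonormal
basis $f_\alpha$ of $\fa^\perp$ with $[k_\alpha,H]=\alpha(H)f_\alpha$, and write
$\Phi^{-1}d\Phi=\sum_{\alpha>0}\theta^\alpha k_\alpha$. Choose
$H_0,H_1\in\fa$ so that the ratios $\alpha(H_1)/\alpha(H_0)$, $\alpha>0$, are
finite and distinct. For $\Phi$ near the identity define $a,b\in\fa$ by
\[
a+\pi\Ad_\Phi a=H_0,\qquad b+\pi\Ad_\Phi b=H_1,
\]
and put $u=\pi^\perp\Ad_\Phi a$ and $V=\pi^\perp\Ad_\Phi b$. Since
$d(\pi\Ad_\Phi a)=-da$,
\[
|du|^2=|d(\Ad_\Phi a)|^2-|da|^2=\sum_{\alpha>0}\alpha(a)^2(\theta^\alpha)^2 .
\]
So $u$ is a system of coordinates, and the forms $\alpha(a)\theta^\alpha$ are an
orthonormal coframe for the Euclidean metric $g=|du|^2$.

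Consider a curve $\Phi\exp(sk_\alpha)$. Let $v_\alpha$ and $H$ be the values of
$\alpha(b)/\alpha(a)$ and $b-v_\alpha a$ at $s=0$. Since $\alpha(H)=0$, the
element $\Ad_\Phi H$ is constant along the curve. The defining equations then
show that $b-v_\alpha a=H$ along the whole curve. So $db=v_\alpha da$ and
$dV=v_\alpha du$ on the curve.

It follows that the system $u_t=V_x$ has the form \eqref{ext}, and that
$a\,dx+b\,dt$ is a conservation law. The Jacobian matrix of $V$ has distinct
eigenvalues and orthogonal eigenvectors, so $V$ is a gradient and the system
has the form \eqref{sys}. Its triples are given by the relations
$\pm\alpha\pm\beta\pm\gamma=0$. They connect all positive roots because $\fg$
is simple.
\end{proof}

\begin{corollary}
A strictly hyperbolic irreducible system \eqref{sys} with a higher symmetry
exists if and only if $n$ has one of the forms $r(r+1)/2$ or $r^2$ with
$r\geq2$, or $r(r-1)$ with $r\geq4$, or $n\in\{6,24,36,63,120\}$. In particular
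there is none with $5$, $7$ or $8$ components.
\end{corollary}

\section{The Third Order Hamiltonian Structure}

A third-order Hamiltonian operator of Dubrovin--Novikov type with non-degenerate
leading coefficient has the form
$\partial_x(f^{ij}\partial_x+\sum_kc^{ij}_kz^k_x)\partial_x$ in terms of its
Casimir densities $z^1,\dots,z^n$. As in \cite{PV,FPV}, the Hamiltonian is
allowed to be nonlocal, and a Hamiltonian system of hydrodynamic type has the
conservative form $z_t=V(z)_x$. We use two results of \cite{FPV}.

First, let $D$ be the flat connection of the coordinates $z$. Let $f$ be the
inverse of $f^{ij}$, and let $c$ be the tensor $c^{ij}_k$ with indices lowered
as in \cite{FPV}. By Section~1.2 and Theorem~1 of that paper, a Hamiltonian
system with velocity operator $v$ satisfies
\begin{equation}
\begin{gathered}
c(X,Y,Z)=-c(X,Z,Y),\qquad (D_Zf)(X,Y)=-c(X,Y,Z)-c(Y,X,Z),\\
f(vX,Y)=f(X,vY),\qquad f\big((D_Xv)Y,Z\big)=c(Z,vX,Y)+c(Z,vY,X).
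\end{gathered}\label{fpv}
\end{equation}

Second, let $A^1,\dots,A^n$ be two-forms on $\mathbb R^{n+2}$. Suppose that
$V(z)$ is determined by the vanishing of all these forms on the pair of vectors
$(z,1,0)$, $(V,0,1)$. If $\sum\phi_{ij}A^i\wedge A^j=0$ for a non-degenerate
symmetric matrix $\phi$, then $z_t=V_x$ has a third-order Hamiltonian operator
\cite[Section~1.7]{FPV}.

\begin{theorem}\label{th:third}
Consider a system satisfying the equivalent conditions of
Theorem~\ref{th:main}.
\begin{enumerate}
\item[\rm(i)] If $g$ is definite, the system has no non-degenerate third-order
Hamiltonian operator of Dubrovin--Novikov type. So all systems of
Theorem~\ref{th:exist} are counterexamples to statement {\rm(II)}.
\item[\rm(ii)] For any signature, a reciprocal transformation of
$t^1,\dots,t^r$ takes the family of commuting flows to a family of systems that
have such an operator.
\end{enumerate}
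\end{theorem}

\begin{proof}
(i) We may assume that $g$ is positive. Then all $T_{\alpha\beta}$ are real, and
$K(\alpha,\alpha)>0$ by Proposition~\ref{pr:string}(i). Suppose that the
operator exists. By \eqref{fpv}, $f$ is diagonal in the frame $e_i$, with
non-zero entries $f_i$, and $(D_Xv)Y$ is symmetric in $X,Y$. We use the
identity
\begin{equation}
(D_{e_j}v)e_i=(\partial_jv_i)e_i+(v_i-v)D_{e_j}e_i . \label{eig}
\end{equation}

Let $j\neq i$. The $e_i$-component of \eqref{eig}, together with \eqref{fpv},
gives $c(e_i,e_i,e_j)=-\mu_{ij}f_i$. The $e_i$-component of \eqref{eig} with
$i$ and $j$ exchanged gives $\omega^i(D_{e_i}e_j)=\mu_{ij}$. Since
$\omega^i([e_i,e_j])=\mu_{ij}$ by \eqref{str}, we get $\omega^i(D_{e_j}e_i)=0$.
Hence
\[
\partial_jf_i=(D_{e_j}f)(e_i,e_i)=2\mu_{ij}f_i ,
\]
and $f_i/a_i^2$ is constant by Remark~\ref{re:chow}.

Now let $j=i$. Then \eqref{fpv} gives $(D_{e_i}v)e_i=0$ and
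$(D_{e_i}f)(e_i,e_i)=0$. By \eqref{eig}, $D_{e_i}e_i$ is proportional to $e_i$.
The field $R=e_i/a_i$ has constant non-zero $f(R,R)$, so $D_RR=0$. Thus every
Casimir density $z$ satisfies $(z'/a_i)'=0$, where the prime stands for
$\partial_i$.

Put $w=\Hess z$. This is a diagonal Codazzi tensor, because $z$ is a conserved
density. By \eqref{lame}, $\nabla a_i=a_i'e_i-a_i\nabla_{e_i}e_i$. Therefore
\[
g(\nabla a_i,\nabla z)=a_i'z'-a_i(z''-w_i)=a_iw_i .
\]
Differentiating along $e_i$ and using \eqref{flux}, we obtain
$z'\,\Hess a_i(e_i,e_i)=0$. At each point some Casimir density has $z'\neq0$,
so $\Hess a_i(e_i,e_i)=0$. Now \eqref{Kdef} gives
\[
K(\varphi^i,\varphi^i)=-g(\nabla a_i,\nabla a_i)\leq0,
\]
which is a contradiction.

(ii) Normalize $\Phi(u_0)=1$, and let $\pi$ be the projection of
$\fp=\fa\oplus\fa^\perp$ onto $\fa$. On solutions of \eqref{hopf} the form
$\Ad_\Phi d\tau$ is closed. Near $u_0$ we can therefore introduce new
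independent variables $s\in\fa$ by $ds=\pi\Ad_\Phi d\tau$. Let the new $x$ and
$t$ be coordinates along independent vectors $H_0,H_1\in\fa$, with $H_0$
regular. The corresponding components of $\Ad_\Phi d\tau$ are $H_0+z$ and
$H_1+V$, with $z,V\in\fa^\perp$. They satisfy
\[
z_t=V_x,\qquad [H_0+z,\,H_1+V]=0 .
\]
The operator $\ad H_0$ interchanges $\fk$ and $\fa^\perp$ bijectively. So near
$u_0$ the components of $z$ are coordinates, and the second equation determines
$V(z)$.

Let $A^1,\dots,A^n$ be the components of the $\fk$-valued bracket on the
$(n+2)$-dimensional space $\fa^\perp\oplus\mathbb RH_0\oplus\mathbb RH_1$. Let
$\phi$ be the Killing form of $\fg$ restricted to $\fk$, where it is
non-degenerate. The Jacobi identity and the invariance of the Killing form give
$\sum\phi_{ij}A^i\wedge A^j=0$. So the criterion quoted above applies.
\end{proof}

Part (i) is consistent with the WDVV systems of \cite{FGMN,PV}, whose
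first-order operators have indefinite metrics.

\section{Conclusion and Outlook}

For strictly hyperbolic Hamiltonian systems of hydrodynamic type, the two
extreme cases are now described. If there are no triples, the system is
diagonalizable and Tsarev's theory applies. If the triples connect all
characteristic families, then either the system has no higher polynomial
symmetry and no non-trivial conserved density of positive degree, or it is a
reciprocal transform of the $n$-wave system of a simple Lie algebra. By
Theorem~\ref{th:main}, one decides between these alternatives by testing for a
single quadratic density. This is the linear problem of
Proposition~\ref{pr:quad}. In the intermediate cases,
Proposition~\ref{pr:lie} describes each non-trivial block that contains an
active index, and direct sums show that the remaining blocks can be arbitrary.

Our proof uses the fact that the characteristic speeds are real and distinct,
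in Proposition~\ref{pr:harm} in particular. We make no claim about statement
(I) for multiple or complex speeds. With multiple speeds one expects the
restricted root systems of non-split symmetric spaces to appear, as they do in
the examples of \cite{F95}. It would also be useful to know exactly which
systems with indefinite metric have a local third-order operator without a
change of the independent variables. The proof of Theorem~\ref{th:third} gives
the necessary condition $\Hess a_i(e_i,e_i)=0$. In the examples of
\cite{FGMN,PV} this condition holds because the eigenvalues of the Lax matrix
are flat coordinates of $g$.

\end{document}
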